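\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Ch}{\widehat{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{aspt}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal convergence rates of EKI]{Optimal convergence rates of ensemble Kalman inversion in nonlinear settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ensemble Kalman inversion (EKI) minimizes a regularized least-squares loss using only evaluations of the forward map. Chada and Tong equipped it with step-sizes proportional to $n^\beta$ and a covariance inflation governed by a second exponent $\gamma$. For strongly convex losses and $0<\gamma<1$, they bounded the excess loss after $N$ steps by $O(N^{-\alpha})$ for all $\alpha<(1+\beta-\gamma)/2\leq 1/2$. We show that the true order is $N^{-(1+\beta-\gamma)}$, that it holds for every $\beta>\gamma-1$, and that neither the exponent nor the range of $\beta$ can be improved. We also find the sharp exponents for $\gamma=0$ and without inflation. We then allow arbitrary step-sizes and inflations. Geometric choices give linear convergence, and with randomized inflation they do so for every ensemble size. The best possible linear rate is $\max\{1-\mu_1,0\}$, where $\mu_1$ is the smallest eigenvalue of the Hessian relative to its Gauss--Newton approximation at the minimizer. A single step-size rule achieves this rate on every strongly convex problem, and for each $\mu_1<1$ there is an example on which no step-sizes and inflations do better.
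\end{abstract}
\maketitle

\section{Introduction}

In an inverse problem one wants to recover a parameter $u\in\reals^{d_u}$ from data
\[
y=\calG(u)+\eta,\qquad \eta\sim\mathcal{N}(0,\Gamma),
\]
where the forward map $\calG:\reals^{d_u}\to\reals^{d_y}$ is usually nonlinear. With Tikhonov regularization, the estimate is a minimizer of the loss function
\begin{equation}
\label{eq:loss}
\ell(u)=\|\Gamma^{-1/2}(\calG(u)-y)\|^2+\|\Sigma^{-1/2}u\|^2,
\end{equation}
where $\Sigma$ is a positive definite prior covariance. Often $\calG$ is a simulation code that can be run but not differentiated. Ensemble Kalman inversion (EKI) \cite{ILS13,SS17} is designed for this situation. It moves an ensemble of particles by Kalman updates in which sample covariances take the place of derivatives. The version adapted to \eqref{eq:loss} was introduced in \cite{CST20}.

Our starting point is the nonlinear, discrete-time analysis of Chada and Tong \cite{CT22}. They run a square root form of EKI with step-sizes $h_n$ and additive covariance inflation $\alpha_n^2\Sigma$, where
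\begin{equation}
\label{eq:poly}
h_n=h_0n^{\beta},\qquad \alpha_n^2=\alpha_0^2h_0^{-1}n^{2\gamma-\beta-2}.
\end{equation}
Write $\sigma=1+\beta-\gamma$. Their main theorem assumes $0\leq\sigma\leq1$ and a strongly convex loss. For $0<\gamma<1$ it states that the ensemble mean $m_N$ satisfies $\ell(m_N)-\min\ell=O(N^{-\alpha})$ for every $\alpha<\sigma/2$. For $\gamma=0$ the exponent is further capped by a constant of the problem. The guaranteed rate is thus always slower than $N^{-1/2}$.

Later work has mostly treated other forms of the method. For the continuous-time particle system, Weissmann \cite{W22} proved two-sided bounds on the ensemble collapse and an algebraic rate, whose exponent depends on the convexity and smoothness constants. Tong and Morzfeld \cite{TM23} analyzed a localized flow. The strongest nonlinear result we know is due to Liu, Reich and Tong \cite{LRT25}. Under a Polyak--\L ojasiewicz condition they reach accuracy $\epsilon$ with an optimal number $O(d_u\log\epsilon^{-1})$ of forward evaluations. Their scheme uses dropout, adaptive step-sizes that differ between the mean and the deviations, and a truncated linearization of $\calG$. Very recently, linear convergence with small ensembles was proved for two further variants \cite{CHMW26,LLSW26}, in both cases for linear $\calG$. The authors of \cite{LLSW26} ask for a nonlinear extension with decreasing noise. None of these works determines the actual speed of the algorithm in \cite{CT22}, or the best rate that step-sizes and inflation can give it.

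We answer both questions, under the regularity assumption of \cite{CT22}. Our contributions are the following.
\begin{itemize}
\item For \eqref{eq:poly} with $0<\gamma<1$ we prove the rate $N^{-\sigma}$ for all $\sigma>0$. This doubles the known exponent and removes the upper bound on $\beta$. We also treat $\gamma=0$ and $\alpha_0=0$, and compute the leading term of the error (Theorem \ref{thm:poly}). The exponents and the range of $\beta$ are sharp (Proposition \ref{prop:lower}).
\item We prove global convergence for all step-sizes and inflations that make the ensemble collapse and keep an explicit damping factor small. Inflation is optional, strong convexity is relaxed, and the iterates are not assumed to be bounded (Theorem \ref{thm:general}).
\item For geometric step-sizes and inflations we give explicit bounds that hold for every ensemble size, the inflation being randomized when the ensemble is small. They match the cost of \cite{LRT25}, and they give $\epsilon$-critical points of non-convex losses with $O(d_u\epsilon^{-2})$ evaluations (Theorem \ref{thm:geometric}).
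\item We determine the optimal worst-case linear rate over all step-sizes and inflations, adaptive ones included, and attain it by a rule that needs no knowledge of the problem (Theorem \ref{thm:optimal}).
\end{itemize}

\subsection{Notation and organization}

Section \ref{sec:EKI} defines the algorithm. Section \ref{sec:main} states the convergence results, and Section \ref{sec:test} gives the test model that shows their sharpness. Section \ref{sec:conc} discusses what remains open. The proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean norm and the induced operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The relation $A\succeq B$ means that $A-B$ is positive semidefinite. The letter $D$ denotes constants that do not depend on the iteration number and may change from line to line.

\section{Tikhonov ensemble Kalman inversion}
\label{sec:EKI}

This section recalls the algorithm of \cite{CT22} and introduces the scalar sequences through which we analyze it.

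\subsection{Regularized observation}

The substitutions $u\mapsto\Sigma^{-1/2}u$ and $(\calG,y)\mapsto(\Gamma^{-1/2}\calG,\Gamma^{-1/2}y)$ preserve the loss and commute with the mean and covariance updates. We therefore take $\Sigma$ and $\Gamma$ to be identity matrices. As in \cite{CST20}, let
\[
\calH(u)=\begin{bmatrix}\calG(u)\\ u\end{bmatrix},\qquad z=\begin{bmatrix}y\\0\end{bmatrix},\qquad\text{so that}\qquad \ell(u)=\|\calH(u)-z\|^2.
\]
Since $\ell(u)\geq\|u\|^2$, the minimum $\ell^*$ of $\ell$ is attained when $\calG$ is continuous.

\subsection{Ensemble square root formulation}

At step $n\geq1$ the ensemble is $u_n^{(1)},\dots,u_n^{(K)}$, with mean $m_n$ and deviations $\delta_n^{(i)}=u_n^{(i)}-m_n$. Let $\overline\calH_n$ be the mean of the values $\calH(u_n^{(i)})$. Define
\begin{gather*}
S_n=K^{-1/2}\big[\delta_n^{(i)}\big]_{i=1}^K,\qquad Y_n=K^{-1/2}\big[\calH(u_n^{(i)})-\overline\calH_n\big]_{i=1}^K,\qquad r_n=\calH(m_n)-z,\\
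C_n=S_nS_n^T,\qquad C_n^{up}=(C_n^{pu})^T=S_nY_n^T,\qquad C_n^{pp}=Y_nY_n^T.
\end{gather*}
One EKI step costs $K+1$ evaluations of $\calG$. It produces an ensemble with
\begin{align}
\label{eq:mean}
m_{n+1}&=m_n-C_n^{up}(C_n^{pp}+h_n^{-1}\bfI)^{-1}r_n,\\
\label{eq:cov}
C_{n+1}&=\Ch_n+\alpha_n^2\bfI,\qquad \Ch_n:=C_n-C_n^{up}(C_n^{pp}+h_n^{-1}\bfI)^{-1}C_n^{pu}.
\end{align}
Unless stated otherwise, any ensemble with this mean and covariance may be used. The choice suggested in \cite{CT22} is
\begin{equation}
\label{eq:transform}
S_{n+1}=C_{n+1}^{1/2}C_n^{-1/2}S_n.
\end{equation}
We assume $C_1\succ0$, and hence $K>d_u$, except in Proposition \ref{prop:descent} and Theorem \ref{thm:geometric}.

If $2\leq K\leq d_u$ and $\alpha_n>0$, no ensemble has the full-rank covariance \eqref{eq:cov}. In that case we keep \eqref{eq:mean} and inflate at random:
\begin{equation}
\label{eq:random}
S_{n+1}=S_n(\bfI+h_nY_n^TY_n)^{-1/2}+\alpha_n\sqrt{\chi}\,U_nV^T,\qquad \chi:=\max\Big\{1,\frac{d_u}{K-1}\Big\}.
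\end{equation}
The columns of $V\in\reals^{K\times(K-1)}$ are an orthonormal basis of the vectors with zero sum. The $U_n\in\reals^{d_u\times(K-1)}$ are independent, uniformly distributed matrices with orthonormal columns. The columns of $S_{n+1}$ then sum to zero. Moreover $\Ch_n=S_n(\bfI+h_nY_n^TY_n)^{-1}S_n^T$, $\Ex U_n=0$ and $\chi\Ex U_nU_n^T=\bfI$, so \eqref{eq:cov} holds in conditional expectation.

\subsection{General step-sizes and covariance inflation}

A \emph{schedule} is any pair of sequences $h_n>0$ and $\alpha_n\geq0$. It may be fixed in advance or produced during the run. Starting from $c_1=\|C_1\|$, we attach to it the numbers
\begin{equation}
\label{eq:scalar}
\tau_n=\frac{h_nc_n}{1+h_nc_n},\qquad c_{n+1}=(1-\tau_n)c_n+\alpha_n^2,\qquad s_n=\frac{\alpha_n^2}{\tau_nc_n}.
\end{equation}
The number $c_n$ is the variance that EKI would have in one dimension with $\calG=0$. The \emph{damping} $\tau_n\in(0,1)$ is the fraction of this variance removed by the Kalman update, and $s_n$ is the fraction of the removed variance that inflation puts back.

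For the polynomial schedule \eqref{eq:poly} we always take $h_0>0$, $\alpha_0\geq0$ and $0\leq\gamma\leq1$. If $\alpha_0=0$, then $\gamma$ plays no role and we set $\gamma=0$. We write
\[
\sigma=1+\beta-\gamma,\qquad \sigma_0=\begin{cases}\sigma&\text{if }\gamma=0,\\0&\text{if }\gamma>0.\end{cases}
\]
For $\sigma>0$, Lemma \ref{lem:poly} shows that $c_n$ has exact order $n^{-\sigma}$ and $\tau_n$ has exact order $n^{\gamma-1}$.

\section{Main results}
\label{sec:main}

We begin with the size of the ensemble covariance. We then rewrite EKI as a damped Gauss--Newton iteration and estimate the descent made in one step. The convergence theorems follow from these three tools.

\subsection{Ensemble covariance collapse}

The following is the regularity assumption of \cite{CT22}. It is in force throughout the paper.

\begin{aspt}
\label{aspt:H}
The map $\calH$ is twice differentiable, and for all $u,v\in\reals^{d_u}$,
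\[
\|\nabla\calH(u)\|\leq M_1,\qquad \|\nabla\calH(u)-\nabla\calH(v)\|\leq M_2\|u-v\|.
\]
\end{aspt}

Necessarily $M_1\geq1$. We put $M_3=M_2K$ and $J_n=\nabla\calH(m_n)$.

\begin{thm}
\label{thm:collapse}
For every schedule, $0\prec C_n\preceq c_n\bfI$ for all $n$. If $c_n\to0$, then $\sum_n\tau_n=\infty$ and
\[
C_n\succeq\frac{c_n}{2M_1^2}\bfI\qquad\text{for all large }n.
\]
\end{thm}

In particular, the lower bound holds without inflation. Bounds of this kind were known in continuous time \cite{W22}, and for the truncated linearization of \cite{LRT25}.

\subsection{Connection with damped Gauss--Newton}

The comparison with Gauss--Newton in \cite{CT22} is approximate. It becomes an identity if the Jacobian is replaced by the statistical linearization $A_n$ (see \cite{CCS21}) and the residual of that linearization is treated as additional observation noise. Define
\begin{gather*}
A_n=C_n^{pu}C_n^{-1},\qquad W_n=\big[\bfI+h_n(C_n^{pp}-A_nC_nA_n^T)\big]^{-1},\\
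B_n=A_n^TW_nA_n,\qquad g_n=A_n^TW_nr_n,\qquad Q_n=c_nC_n^{-1}.
\end{gather*}

\begin{prop}
\label{prop:GN}
For every schedule, with $\Qh_n=(1-\tau_n)Q_n+\tau_nB_n$ and $\omega_n=\alpha_n^2/c_{n+1}$,
\begin{equation}
\label{eq:normal}
m_{n+1}=m_n-\tau_n\Qh_n^{-1}g_n,\qquad Q_{n+1}^{-1}=(1-\omega_n)\Qh_n^{-1}+\omega_n\bfI.
\end{equation}
Moreover $0\prec W_n\preceq\bfI$, $B_n\succeq\bfI$, $Q_n\succeq\bfI$, $Q_{n+1}\preceq\Qh_n$, and
\begin{equation}
\label{eq:errors}
\|A_n-J_n\|\leq M_3\sqrt{c_n\|Q_n\|},\qquad \|\bfI-W_n\|\leq M_3^2\frac{\tau_nc_n}{1-\tau_n}.
\end{equation}
\end{prop}

Thus $g_n$ approximates $J_n^Tr_n=\frac12\nabla\ell(m_n)$ with a bias of order $\sqrt{c_n}$, and $B_n$ approximates the Gauss--Newton matrix $J_n^TJ_n$. The bias is what limits the polynomial schedules. The inequality $\tau_n\Qh_n^{-1}\prec B_n^{-1}$ is what limits all schedules: however large $h_n$ is, the step stays shorter than a full Gauss--Newton step.

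\subsection{Descent in one step}

The next estimate needs no lower bound on $C_n$.

\begin{prop}
\label{prop:descent}
Let $K\geq2$. If $h_n\|C_n\|\big(M_1^2+M_2\sqrt{\ell(m_n)}\big)\leq1$, then
\[
\ell(m_{n+1})\leq\big(1+M_3^2h_n\|C_n\|^2\big)\ell(m_n)-\frac{h_n}{12}\nabla\ell(m_n)^TC_n\nabla\ell(m_n).
\]
\end{prop}

The error term is of order $h_n\|C_n\|^2$, compared with $h_n\|C_n\|^{3/2}$ in \cite{CT22}. This is the source of the doubled exponent.

\subsection{Convergence analysis}

For general losses, the descent estimate gives the following. The corresponding result in \cite{CT22} has essentially $\sigma/2$ in place of $\sigma$.

\begin{thm}
\label{thm:critical}
Use the schedule \eqref{eq:poly} with $0<\gamma<1$ and $\sigma>0$. If the sequence $m_n$ is bounded, then $\min_{n\leq N}\|\nabla\ell(m_n)\|^2\leq DN^{-\min\{\gamma,\sigma\}}$.
\end{thm}

No other result below assumes that $m_n$ is bounded. For convergence to the minimum we use two conditions, with constants $\lambda>0$ and $L_0\geq0$:
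\begin{align}
\label{eq:PL}
\|\nabla\ell(u)\|^2&\geq4\lambda(\ell(u)-\ell^*)&&\text{for all }u,\\
\label{eq:weak}
\nabla^2\ell(u)&\succeq-2L_0\bfI&&\text{for all }u.
\end{align}
The first is the Polyak--\L ojasiewicz inequality. Both hold if $\ell$ is strongly convex, that is, if $\nabla^2\ell\succeq2\lambda\bfI$.

\begin{thm}
\label{thm:general}
Assume \eqref{eq:PL} and \eqref{eq:weak}. There are $\tau_*,\theta_*\in(0,\frac12]$, depending only on $M_1,M_2,\lambda,L_0,\ell^*$, with the following property. For every initial ensemble and every schedule with $c_n\to0$ and $\limsup\tau_n<\tau_*$,
\[
\ell(m_N)-\ell^*\leq Dc_N^{\theta_*}.
\]
If also $s_n\to1$, then $\ell(m_N)-\ell^*\leq Dc_N$.
\end{thm}

The condition $c_n\to0$ is necessary, by Proposition \ref{prop:lower}. Without inflation, $c_N^{-1}=c_1^{-1}+\sum_{n<N}h_n$. The theorem then covers constant step-sizes. It also covers $h_n=h_0q^n$ with $1<q<(1-\tau_*)^{-1}$, where $\tau_n\to1-1/q$ and the convergence is linear.

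To state the exact rates, suppose that $\ell$ is strongly convex with minimizer $u^*$, and let
\[
H_*=\tfrac12\nabla^2\ell(u^*),\qquad B_*=\nabla\calH(u^*)^T\nabla\calH(u^*).
\]
For $x>0$, let $\varphi(x)$ be the positive root of $x\varphi^2=\sigma_0\varphi+\alpha_0^2$. Put $P=\varphi(B_*)$, and let $\nu>0$ be the smallest eigenvalue of $2PH_*$.

\begin{thm}
\label{thm:poly}
Let $\ell$ be strongly convex, and use the schedule \eqref{eq:poly} with $\sigma>0$.
\begin{enumerate}[1)]
\item If $0<\gamma<1$, or if $\gamma=1$ and $\alpha_0\leq\tau_*$, then
\[
\ell(m_N)-\ell^*\leq DN^{-\sigma}.
\]
In this part, strong convexity may be replaced by \eqref{eq:PL} and \eqref{eq:weak}.
\item If $\gamma=0$, with or without inflation, then $\ell(m_N)-\ell^*\leq DN^{-\alpha}$ for every $\alpha$ such that $\alpha\leq\sigma$ and $\alpha<\nu$.
\item Suppose that $\gamma<1$ and $\nu>\sigma_0$, and that the ensemble is updated by \eqref{eq:transform}. Let $\xi_i=P^{1/2}C_1^{-1/2}\delta_1^{(i)}$. Then
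\[
\sqrt{h_0N^{\sigma}}\,(m_N-u^*)\to-(2PH_*-\sigma_0\bfI)^{-1}w,\qquad w=\frac1K\sum_{i=1}^K\big(\xi_i^T(H_*-B_*)\xi_i\big)\xi_i.
\]
\end{enumerate}
\end{thm}

In part 3) the excess loss has exact order $N^{-\sigma}$ whenever $w\neq0$. In one dimension this happens as soon as $H_*\neq B_*$ and the initial ensemble has a nonzero third central moment.

\subsection{Linear convergence and the limit of acceleration}

With a geometric schedule we obtain explicit bounds, and neither \eqref{eq:weak} nor a large ensemble is needed.

\begin{thm}
\label{thm:geometric}
Let $K\geq2$. Use \eqref{eq:cov} if $K>d_u$, and \eqref{eq:random} otherwise. Choose $c>0$ with $c\geq\|C_1\|$, let $\bar\ell=\ell(m_1)\exp(8M_3^2c)$, and choose $0<t\leq(M_1^2+M_2\bar\ell^{1/2})^{-1}$. Set
\[
\bar c_n=c\,(1-t/8)^{2n-2},\qquad h_n=\frac{t}{\bar c_n},\qquad \alpha_n^2=\frac{t^2\bar c_n}{64\chi}.
\]
Then $\ell(m_n)\leq\bar\ell$ for all $n$, and
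\[
\sum_{n\geq2}\Ex\|\nabla\ell(m_n)\|^2\leq768\,\chi\,t^{-3}\,\bar\ell.
\]
If \eqref{eq:PL} holds, then for all $N\geq2$,
\[
\Ex\,\ell(m_N)-\ell^*\leq(1+8M_3^2c)\,\bar\ell\,\Big(1-\frac{\min\{\lambda,1\}\,t^3}{192\chi}\Big)^{N-2}.
\]
\end{thm}

Take $K\leq d_u+1$, $M_3^2c\leq1$ and the largest allowed $t$. Then $O(d_u\epsilon^{-2})$ evaluations of $\calG$ produce an iterate with $\Ex\|\nabla\ell\|\leq\epsilon$. Under \eqref{eq:PL} with $\lambda\leq1$, an expected excess loss of $\epsilon$ costs $O(d_u\lambda^{-1}\log\epsilon^{-1})$ evaluations. The implied constants depend only on $M_1$, $M_2$ and $\ell(m_1)$. The proof pairs a sure upper bound on the covariance with a lower bound on its conditional mean, as is done in \cite{LRT25,LLSW26}.

We finally ask for the best that any schedule can do. Let $0<\mu_1\leq\dots\leq\mu_{d_u}$ be the eigenvalues of $B_*^{-1}H_*$.

\begin{thm}
\label{thm:optimal}
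\leavevmode
\begin{enumerate}[1)]
\item There is a rule for choosing $h_n$, with $\alpha_n\equiv0$, such that for every strongly convex problem and every initial ensemble,
\[
\limsup_{N\to\infty}\|m_N-u^*\|^{1/N}\leq\max\{1-\mu_1,0\}.
\]
The rule uses only quantities computed from the EKI evaluations of $\calG$. It discards $O(\log^3N)$ trial steps before step $N$.
\item For every $\mu\in(0,1)$ there are a strongly convex problem with $\mu_1=\mu$ and an initial ensemble such that, for every schedule,
\[
\|m_N-u^*\|\geq\mu(1-\mu)^{N-1}\qquad\text{for all }N\geq1.
\]
\end{enumerate}
\end{thm}

The optimal rate does not involve the largest eigenvalue $\mu_{d_u}$, although the undamped Gauss--Newton method is locally unstable when $\mu_{d_u}>2$. If $\mu_1\geq1$, the convergence is faster than every geometric sequence.

\section{A test model}
\label{sec:test}

All our lower bounds come from one model with $d_u=d_y=1$, which can be analyzed by hand.

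\subsection{The forward map}

Fix $\mu\in(0,1)$ and let $b=\sqrt{1-\mu}$. Let $\phi$ be a smooth odd function such that $\phi'=1$ on $[-1,1]$, $0\leq\phi'<1$ elsewhere, and $\phi'=0$ outside $[-2,2]$. Set
\begin{equation}
\label{eq:model}
\psi(u)=1+\phi(u-1),\qquad \calG(u)=b\Big(1-\int_0^u\psi(x)\,dx\Big),\qquad y=0.
\end{equation}
The function $\psi$ is nondecreasing, $|\psi|\leq3$, and $\psi(u)=u$ on $[0,2]$. Hence Assumption \ref{aspt:H} holds with $M_1=\sqrt{10}$ and $M_2=1$, and $\calG\leq b$. It follows that
\[
\tfrac12\ell''=1+b^2\psi^2-b\psi'\calG\geq1-b^2=\mu.
\]
So $\ell$ is strongly convex with $\lambda=\mu$. Also $u^*=0$, $B_*=1$ and $H_*=\mu_1=\mu$.

\subsection{Lower bounds}

\begin{prop}
\label{prop:lower}
Consider the model \eqref{eq:model}. In parts 1)--3), let $K=2$ and $m_1=1$, with any $C_1>0$.
\begin{enumerate}[1)]
\item For every schedule, $\mu(1-\mu)^{N-1}\leq m_N\leq1$ for all $N$.
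\item If $m_n\to u^*$, then $c_n\to0$. In particular, \eqref{eq:poly} with $\alpha_0>0$ and $\beta\leq\gamma-1$ does not converge to $u^*$.
\item For \eqref{eq:poly} with $\gamma=0$ and $\sigma>0$, we have $\ell(m_N)-\ell^*\geq N^{-\nu-o(1)}$. Every value $\nu\in(0,\sigma]$ occurs for some $\mu$.
\item Let $\mu>\frac12$ and $K=3$, with initial deviations proportional to $(2,-1,-1)$ and the update \eqref{eq:transform}. For \eqref{eq:poly} with $\gamma<1$ and $\sigma>0$, the sequence $N^\sigma(\ell(m_N)-\ell^*)$ has a positive limit.
\end{enumerate}
\end{prop}

Parts 2)--4) show that Theorem \ref{thm:poly} is sharp for every $\gamma\in[0,1)$. Part 1) is the second half of Theorem \ref{thm:optimal}. It does not depend on the square root implementation, because two particles on a line are determined by their mean and variance.

Since $\ell''$ is bounded uniformly in $\mu$, the model has condition number of order $1/\mu$. Part 1) therefore shows that the factor $\lambda^{-1}$ in the cost of Theorem \ref{thm:geometric} is necessary. No schedule can reproduce the square root dependence on the condition number that momentum methods have.

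\section{Conclusion}
\label{sec:conc}

The speed of square root EKI is governed by two scalar sequences. The variance $c_n$ sets the bias of the ensemble gradient, which gives the exact order $N^{-(1+\beta-\gamma)}$ for polynomial schedules with $0<\gamma<1$. The damping $\tau_n$ is less than one, which gives the optimal linear rate $\max\{1-\mu_1,0\}$.

Some limitations should be noted. Optimality is meant in the worst case, and particular problems or ensembles may converge faster. The rule in Theorem \ref{thm:optimal} is an exhaustive search with an asymptotic guarantee; a practical rule with the same rate would be of interest. We have not optimized the factor $t^3$ in Theorem \ref{thm:geometric}, and we report no numerical experiments. That theorem gives nonlinear linear convergence with decreasing noise, as sought in \cite{LLSW26}, but for the update \eqref{eq:random} and not for the algorithm of that paper. EKI with perturbed observations is also not covered.

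\appendix

\section{Convergence of the ensemble}

We use the following standard facts about recursive inequalities, in the style of \cite{Chung54}.

\begin{lem}
\label{lem:rec}
Let $x_n,y_n\geq0$. Suppose that $t_n\in[0,1]$ and $x_{n+1}\leq(1-t_n)x_n+t_ny_n$ for all large $n$.
\begin{enumerate}[1)]
\item If $\sum t_n=\infty$, then $\limsup x_n\leq\limsup y_n$.
\item If $y_n>0$, and $y_{n+1}\geq(1-\eta t_n)y_n$ for some $\eta<1$ and all large $n$, then $x_n=O(y_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\bar y>\limsup y_n$, then eventually $(x_{n+1}-\bar y)_+\leq(1-t_n)(x_n-\bar y)_+$. This proves 1). For 2), if $D\geq(1-\eta)^{-1}$ and $n$ is large, then $x_n\leq Dy_n$ implies $x_{n+1}\leq D(1-\eta t_n)y_n\leq Dy_{n+1}$.
\end{proof}

Next we bound the linearization error of an arbitrary ensemble. Let
\[
\varepsilon_n^{(i)}=\calH(u_n^{(i)})-\calH(m_n)-J_n\delta_n^{(i)},
\]
let $\bar\varepsilon_n$ be the mean of these vectors, and let $E_n=K^{-1/2}[\varepsilon_n^{(i)}-\bar\varepsilon_n]_{i=1}^K$. We have $\|\delta_n^{(i)}\|^2\leq K\|C_n\|$ and $\|\varepsilon_n^{(i)}\|\leq\frac12M_2\|\delta_n^{(i)}\|^2$. Therefore
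\begin{equation}
\label{eq:E}
Y_n=J_nS_n+E_n,\qquad \|E_n\|\leq\|E_n\|_F\leq\max_i\|\varepsilon_n^{(i)}\|\leq\tfrac12M_3\|C_n\|.
\end{equation}
The last $d_u$ rows of $E_n$ vanish, because that block of $\calH$ is linear.

\begin{proof}[Proof of Proposition \ref{prop:GN}]
We argue by induction, assuming $0\prec C_n\preceq c_n\bfI$. This holds for $n=1$. The matrix $\Pi=\bfI-S_n^TC_n^{-1}S_n$ is an orthogonal projection with $S_n\Pi=0$. By \eqref{eq:E},
\begin{equation}
\label{eq:AR}
A_n=J_n+E_nS_n^TC_n^{-1},\qquad C_n^{pp}-A_nC_nA_n^T=Y_n\Pi Y_n^T=E_n\Pi E_n^T\succeq0.
\end{equation}
Hence $0\prec W_n\preceq\bfI$ and $\|\bfI-W_n\|\leq h_n\|E_n\|^2$. Since $\|S_n^TC_n^{-1}\|^2=\|Q_n\|/c_n$ and $h_nc_n=\tau_n/(1-\tau_n)$, we obtain \eqref{eq:errors}. By \eqref{eq:AR}, the lower block of $A_n$ is $\bfI$, and $W_n$ is block diagonal with lower block $\bfI$. So $B_n\succeq\bfI$, and then $\Qh_n\succeq\bfI$.

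We have $C_n^{up}=C_nA_n^T$ and $C_n^{pp}+h_n^{-1}\bfI=A_nC_nA_n^T+(h_nW_n)^{-1}$. The Woodbury identity gives
\[
\Ch_n=(C_n^{-1}+h_nB_n)^{-1},\qquad m_{n+1}=m_n-h_n\Ch_ng_n.
\]
Because $(1-\tau_n)c_nh_n=\tau_n$, the first formula says that $\Ch_n=(1-\tau_n)c_n\Qh_n^{-1}$. Inserting this in the second formula and in \eqref{eq:cov} proves \eqref{eq:normal}. Finally, \eqref{eq:normal} and $\Qh_n\succeq\bfI$ give $\Qh_n^{-1}\preceq Q_{n+1}^{-1}\preceq\bfI$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
The upper bound is the statement $Q_n\succeq\bfI$. Suppose that $c_n\to0$. Since $c_{n+1}\geq(1-\tau_n)c_n$ and $\tau_n<1$, we have $\sum\tau_n=\infty$. By \eqref{eq:errors}, for large $n$,
\[
\|B_n\|\leq\|A_n\|^2\leq\tfrac43M_1^2+4M_3^2c_n\|Q_n\|\leq\tfrac43M_1^2+\tfrac14\|Q_n\|.
\]
Hence $\|Q_{n+1}\|\leq\|\Qh_n\|\leq(1-\frac34\tau_n)\|Q_n\|+\frac43\tau_nM_1^2$. Lemma \ref{lem:rec} gives $\limsup\|Q_n\|\leq\frac{16}9M_1^2<2M_1^2$.
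\end{proof}

\begin{lem}
\label{lem:poly}
Consider \eqref{eq:poly}, and suppose that $\alpha_0>0$ or $\sigma>0$. Let $p$ be the positive zero of
\[
\Xi(x)=\begin{cases}\alpha_0^2+\sigma_0x-x^2&\text{if }\gamma<1,\\ \alpha_0^2-x^2/(1+x)&\text{if }\gamma=1.\end{cases}
\]
Then $h_0n^\sigma c_n\to p$ and $s_n\to1-\sigma_0/p$. If $\gamma<1$, then $\tau_n\sim pn^{\gamma-1}$. If $\gamma=1$, then $\tau_n\to p/(1+p)<\alpha_0$.
\end{lem}

\begin{proof}
Let $x_n=h_0n^\sigma c_n$ and $t_n=n^{\gamma-1}$, so that $h_nc_n=t_nx_n$. Then $x_{n+1}=\Phi_n(x_n)$, where
\[
\Phi_n(x)=\Big(1+\frac1n\Big)^\sigma\Big(\frac{x}{1+t_nx}+\alpha_0^2t_n\Big).
\]
For fixed $x>0$ we have $\Phi_n(x)=x+t_n(\Xi(x)+o(1))$. Let $0<x_-<p<x_+$, so that $\Xi(x_-)>0>\Xi(x_+)$. The function $\Phi_n(x)$ is increasing and $\Phi_n(x)/x$ is decreasing. So there is $\eta>0$ such that, for large $n$,
\[
(1+\eta t_n)\min\{x_n,x_-\}\leq x_{n+1}\leq(1-\eta t_n)\max\{x_n,x_+\}.
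\]
Since $\sum t_n=\infty$, the sequence eventually stays in $[x_-,x_+]$. Thus $x_n\to p$. The other claims follow from $\tau_n=t_nx_n/(1+t_nx_n)$, $s_n=\alpha_0^2(1+t_nx_n)/x_n^2$ and $\Xi(p)=0$.
\end{proof}

\section{Descent in one step}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
We drop the index $n$, and write $\ell=\ell(m_n)$ and $L=M_1^2+M_2\sqrt\ell$. Let
\[
T=(\bfI+hY^TY)^{-1},\qquad v=\sqrt h\,S^TJ^Tr,\qquad v'=\sqrt h\,E^Tr,\qquad \eta=h\|E\|^2.
\]
By \eqref{eq:mean} and \eqref{eq:E}, the increment of the mean is $\Delta=-hSTY^Tr=-\sqrt h\,ST(v+v')$. Expanding $\|r+\calH(m+\Delta)-\calH(m)\|^2$ and using Assumption \ref{aspt:H}, we find
\[
\ell(m+\Delta)\leq\ell+2r^TJ\Delta+L\|\Delta\|^2.
\]
Since $Lh\|C\|\leq1$ and $T^2\preceq T$, we have $L\|\Delta\|^2\leq(v+v')^TT(v+v')$. Also $r^TJ\Delta=-v^TT(v+v')$. The terms that are linear in $v'$ cancel, which leaves
\[
\ell(m+\Delta)\leq\ell-v^TTv+(v')^TTv'\leq(1+\eta)\ell-v^TTv.
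\]
Now $hM_1^2\|C\|\leq1$, so $h\|Y\|^2\leq2+2\eta$ and $\|v\|^2\leq\ell$. Hence
\[
v^TTv\geq\frac{\|v\|^2}{3+2\eta}\geq\frac{\|v\|^2}3-\frac29\eta\ell.
\]
It remains to insert $\|v\|^2=\frac h4\nabla\ell^TC\nabla\ell$ and $\eta\leq\frac14M_3^2h\|C\|^2$.
\end{proof}

\section{Boundedness of the iterates}

Under Assumption \ref{aspt:H} the Hessian of $\ell$ may be unbounded, and Proposition \ref{prop:descent} cannot be applied until $\ell(m_n)$ is under control. We use a Moreau envelope as a Lyapunov function, following the analysis of subgradient methods by Davis and Drusvyatskiy \cite{DD19}. Here the envelope is taken in the moving metric $Q_n$. Put
\begin{gather*}
\kappa=2M_1^2,\qquad \Lambda=\kappa+1+2L_0,\qquad a_0=\frac{\lambda}{\lambda+\kappa},\\
\tau_*=\min\Big\{\frac{a_0}{4\Lambda\kappa},\ \frac1{2M_1^2+4M_2\sqrt{\ell^*}}\Big\}.
\end{gather*}

\begin{lem}
\label{lem:bounded}
Assume \eqref{eq:PL} and \eqref{eq:weak}. If $c_n\to0$ and $\limsup\tau_n<\tau_*$, then $\limsup\ell(m_n)\leq4\ell^*$.
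\end{lem}

\begin{proof}
Let $f=\ell/2$. By Theorem \ref{thm:collapse} and \eqref{eq:errors}, there are numbers $\epsilon_n\to0$ such that, for large $n$,
\[
\|Q_n\|\leq\kappa,\quad\|B_n\|\leq\kappa,\quad\|g_n\|^2\leq\kappa\ell(m_n),\quad\|g_n-\nabla f(m_n)\|^2\leq\epsilon_n\ell(m_n).
\]
Define
\[
F_n=\min_v\Big\{f(v)+\frac\Lambda2(m_n-v)^TQ_n(m_n-v)\Big\}.
\]
Fix a large $n$ and a minimizer $v$. Write $q=m_n-v$ and $\delta=q^TQ_nq\geq\|q\|^2$. Then $\nabla f(v)=\Lambda Q_nq$. From \eqref{eq:PL} and the Lipschitz bound on $\calH$ we get, respectively,
\begin{equation}
\label{eq:envelope}
F_n-\frac{\ell^*}2\leq\frac{\Lambda^2\kappa\delta}{2\lambda}+\frac{\Lambda\delta}2\leq\frac{\Lambda^2\delta}{2a_0},\qquad \ell(m_n)\leq4f(v)+\kappa\delta\leq4F_n.
\end{equation}

Use the same point $v$ as a competitor for $F_{n+1}$. By \eqref{eq:normal} and $Q_{n+1}\preceq\Qh_n$,
\[
F_{n+1}\leq f(v)+\frac\Lambda2\big(q^T\Qh_nq-2\tau_nq^Tg_n+\tau_n^2g_n^T\Qh_n^{-1}g_n\big).
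\]
Here $q^T\Qh_nq\leq(1+\kappa\tau_n)\delta$ and $g_n^T\Qh_n^{-1}g_n\leq\kappa\ell(m_n)$. By \eqref{eq:weak},
\[
q^T\nabla f(m_n)\geq q^T\nabla f(v)-L_0\|q\|^2\geq(\Lambda-L_0)\delta.
\]
Young's inequality then gives $2q^Tg_n\geq2(\Lambda-L_0)\delta-\delta-\epsilon_n\ell(m_n)$. By the choice of $\Lambda$ and by \eqref{eq:envelope},
\begin{align*}
F_{n+1}&\leq F_n-\frac{\Lambda^2\tau_n}2\delta+\frac{\Lambda\tau_n}2(\epsilon_n+\kappa\tau_n)\ell(m_n)\\
&\leq F_n-a_0\tau_n\Big(F_n-\frac{\ell^*}2\Big)+2\Lambda\tau_n(\epsilon_n+\kappa\tau_n)F_n.
\end{align*}
For large $n$ we have $2\Lambda(\epsilon_n+\kappa\tau_n)\leq a_0/2$, so $F_{n+1}\leq(1-\frac12a_0\tau_n)F_n+\frac12a_0\tau_n\ell^*$. Lemma \ref{lem:rec} gives $\limsup F_n\leq\ell^*$, and the claim follows from \eqref{eq:envelope}.
\end{proof}

\section{Convergence to critical points and minimizers}

Suppose that $c_n\to0$, that $\ell(m_n)$ is bounded, and that for large $n$,
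\begin{equation}
\label{eq:small}
2\tau_n\big(M_1^2+M_2\sqrt{\ell(m_n)}\big)\leq1.
\end{equation}
Then $\tau_n\leq\frac12$ and $\tau_n\leq h_nc_n\leq2\tau_n$. Proposition \ref{prop:descent} and Theorem \ref{thm:collapse} give, for large $n$,
\begin{equation}
\label{eq:key}
\ell(m_{n+1})\leq\ell(m_n)-\frac{\tau_n}{12\kappa}\|\nabla\ell(m_n)\|^2+D\tau_nc_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Lemma \ref{lem:poly}, $c_n\to0$ and $\tau_n\to0$, so \eqref{eq:key} applies. Summing it over $N/2\leq n\leq N$ gives $N^\gamma\min_{n\leq N}\|\nabla\ell(m_n)\|^2\leq D(1+N^{\gamma-\sigma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Lemma \ref{lem:bounded} and the choice of $\tau_*$ imply \eqref{eq:small} for large $n$. Let $a=\min\{1,\lambda/(3\kappa)\}$. By \eqref{eq:key} and \eqref{eq:PL},
\[
\ell(m_{n+1})-\ell^*\leq(1-a\tau_n)(\ell(m_n)-\ell^*)+D\tau_nc_n.
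\]
Take $\theta_*=a/3$. For large $n$ we have $c_n\leq c_n^{\theta_*}$ and, since $\tau_n\leq\frac12$,
\[
c_{n+1}^{\theta_*}\geq(1-\tau_n)^{\theta_*}c_n^{\theta_*}\geq(1-\tfrac23a\tau_n)c_n^{\theta_*}.
\]
The first claim follows from part 2) of Lemma \ref{lem:rec}, with $t_n=a\tau_n$ and $y_n=Dc_n^{\theta_*}$. If $s_n\to1$, then $c_{n+1}=(1-(1-s_n)\tau_n)c_n\geq(1-\frac12a\tau_n)c_n$ for large $n$. In that case we may take $y_n=Dc_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Part 1) follows from Theorem \ref{thm:general} and Lemma \ref{lem:poly}, since $s_n\to1$ when $\gamma>0$.

Now let $\gamma<1$. Then $\tau_n\to0$, and Theorem \ref{thm:general} shows that $e_n:=m_n-u^*\to0$. The matrices $Q_n$ are bounded, so \eqref{eq:errors} gives
\begin{equation}
\label{eq:local}
B_n\to B_*,\qquad g_n=H_*e_n+o(\|e_n\|)+O(\sqrt{c_n}).
\end{equation}
Let $p$ be as in Lemma \ref{lem:poly}, and let $s=1-\sigma_0/p=\alpha_0^2/p^2\in[0,1]$. That lemma gives
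\begin{equation}
\label{eq:ratio}
\frac{c_{n+1}}{c_n}=1-\Big(\frac{\sigma_0}p+o(1)\Big)\tau_n,\qquad \omega_n=(s+o(1))\tau_n.
\end{equation}

\emph{Limit of the covariance.} The matrix $Q_*=pP^{-1}$ satisfies $sQ_*^2+(1-s)Q_*=B_*$. Expanding \eqref{eq:normal} to first order in $\tau_n$, we get
\[
Q_{n+1}=Q_n+\tau_n\big(B_*-(1-s)Q_n-sQ_n^2\big)+o(\tau_n).
\]
So $Z_n=Q_n-Q_*$ satisfies
\[
Z_{n+1}=Z_n-\tau_n\big((1-s)Z_n+sQ_nZ_n+sZ_nQ_*\big)+o(\tau_n).
\]
Since $Q_n\succeq\bfI$, $Q_*\succ0$ and $Z_n$ is bounded, it follows that $\|Z_{n+1}\|_F^2\leq(1-2\tau_n)\|Z_n\|_F^2+o(\tau_n)$. By Lemma \ref{lem:rec}, $Q_n\to Q_*$, and then also $\Qh_n\to Q_*$.

\emph{The exponent.} The matrix $Q_*^{-1}H_*=PH_*/p$ is self-adjoint for the norm $|e|=(e^TQ_*e)^{1/2}$. Its smallest eigenvalue is $\nu/(2p)$. Let $0<\theta\leq1$ and $\theta\sigma_0<\nu'<\nu$. By \eqref{eq:normal} and \eqref{eq:local}, for large $n$,
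\[
|e_{n+1}|\leq\Big(1-\frac{\nu'\tau_n}{2p}\Big)|e_n|+D\tau_nc_n^{\theta/2}.
\]
By \eqref{eq:ratio}, part 2) of Lemma \ref{lem:rec} applies with $t_n=\nu'\tau_n/(2p)$ and $y_n=Dc_n^{\theta/2}$. Hence $|e_n|^2=O(c_n^\theta)=O(n^{-\theta\sigma})$. Since $\ell(m_n)-\ell^*=O(|e_n|^2)$, this proves part 2).

\emph{The leading term.} If $\nu>\sigma_0$, we may take $\theta=1$. Then $\zeta_n=\sqrt{p/c_n}\,e_n$ is bounded. Under \eqref{eq:transform},
\[
\delta_n^{(i)}=C_n^{1/2}C_1^{-1/2}\delta_1^{(i)}=\sqrt{c_n/p}\,(\xi_i+o(1)).
\]
All particles are therefore within $O(\sqrt{c_n})$ of $u^*$. Note that
\[
H_*-B_*=\sum_k(\calH(u^*)-z)_k\nabla^2\calH_k(u^*).
\]
Expanding $\nabla\calH$ to first order at $u^*$, we obtain
\[
r_n^T\varepsilon_n^{(i)}=\frac{c_n}{2p}\,\xi_i^T(H_*-B_*)\xi_i+o(c_n).
\]
By \eqref{eq:AR} and \eqref{eq:errors}, and because the deviations sum to zero,
\[
g_n-J_n^Tr_n=C_n^{-1}\frac1K\sum_{i=1}^K(r_n^T\varepsilon_n^{(i)})\,\delta_n^{(i)}+O(c_n)=\frac{\sqrt{c_n}}{2p^{3/2}}\,Q_*w+o(\sqrt{c_n}).
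\]
Together with \eqref{eq:normal} and \eqref{eq:ratio}, this yields
\[
\zeta_{n+1}=\zeta_n-\frac{\tau_n}{2p}\big((2PH_*-\sigma_0\bfI)\zeta_n+w+o(1)\big).
\]
Let $\zeta=-(2PH_*-\sigma_0\bfI)^{-1}w$. For large $n$,
\[
|\zeta_{n+1}-\zeta|\leq\Big(1-\frac{(\nu-\sigma_0)\tau_n}{2p}\Big)|\zeta_n-\zeta|+o(\tau_n).
\]
So $\zeta_n\to\zeta$ by Lemma \ref{lem:rec}. Since $p/c_n\sim h_0n^\sigma$, this is part 3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
We first show by induction that $\|C_n\|\leq\bar c_n$. Since $Y_n^TY_n\succeq S_n^TS_n$,
\[
\Ch_n\preceq S_n(\bfI+h_nS_n^TS_n)^{-1}S_n^T=C_n(\bfI+h_nC_n)^{-1}\preceq\frac{\bar c_n}{1+t}\bfI.
\]
As $t\leq1$, we have $(1+t)^{-1/2}\leq1-t/4$. For either form of inflation it follows that
\[
\|C_{n+1}\|^{1/2}\leq\|\Ch_n\|^{1/2}+\alpha_n\sqrt\chi\leq\Big(1-\frac t4+\frac t8\Big)\bar c_n^{1/2}=\bar c_{n+1}^{1/2}.
\]

Let $R_n=\prod_{k<n}(1+M_3^2t\bar c_k)$. Since $t\sum_k\bar c_k\leq8c$, we have $R_n\ell(m_1)\leq\bar\ell$. If $\ell(m_n)\leq R_n\ell(m_1)$, then Proposition \ref{prop:descent} applies by the choice of $t$, and it gives $\ell(m_{n+1})\leq R_{n+1}\ell(m_1)$. So the proposition applies at every step, and $\ell(m_n)\leq\bar\ell$.

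For $n\geq2$, the mean $m_n$ is determined by the ensemble at step $n-1$. Given that ensemble, the conditional mean of $C_n$ is at least $\alpha_{n-1}^2\bfI$. Also $h_n\alpha_{n-1}^2\geq t^3/(64\chi)$. Hence
\begin{equation}
\label{eq:geo}
\Ex\,\ell(m_{n+1})\leq(1+M_3^2t\bar c_n)\,\Ex\,\ell(m_n)-\frac{t^3}{768\chi}\Ex\|\nabla\ell(m_n)\|^2.
\end{equation}
Dividing by $R_{n+1}$ and summing over $n\geq2$ proves the gradient bound.

Now assume \eqref{eq:PL}. Let $x_n=\Ex\,\ell(m_n)-\ell^*$ and $\eta=\min\{\lambda,1\}t^3/(192\chi)$, and note that $\eta\leq t/8$. By \eqref{eq:geo}, for $n\geq2$,
\[
x_{n+1}\leq(1-\eta)x_n+M_3^2tc\,\bar\ell\,(1-t/8)^{n-1}(1-\eta)^{n-1}.
\]
Dividing by $(1-\eta)^{n-1}$ and summing gives $x_N(1-\eta)^{2-N}\leq\bar\ell+8M_3^2c\,\bar\ell$.
\end{proof}

\section{The optimal step-size rule}

In this appendix $\ell$ is strongly convex and $\alpha_n\equiv0$, so that $Q_{n+1}=\Qh_n$. Any damping $\tau_n\in(0,1)$ can be realized by taking $h_n=\tau_n/((1-\tau_n)c_n)$. With $e_n=m_n-u^*$, let
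\[
x_n=\sqrt{c_n}+\|e_n\|+\|Q_n-B_*\|,\qquad X_n=\sqrt{c_n}+\|A_n^Tr_n\|+\|Q_n-A_n^TA_n\|.
\]
The first quantity is the true error. The second can be computed during the run.

\begin{lem}
\label{lem:proxy}
There are $\delta,D>0$ such that $D^{-1}x_n\leq X_n\leq Dx_n$ whenever $\min\{x_n,X_n\}\leq\delta$.
\end{lem}

\begin{proof}
If $x_n$ is small, then $\|A_n-\nabla\calH(u^*)\|=O(x_n)$ by \eqref{eq:errors}. Since $\nabla\ell(u^*)=0$, this gives $X_n=O(x_n)$.

Suppose instead that $X_n$ is small. By \eqref{eq:errors}, $\|Q_n\|\leq X_n+2M_1^2+2M_3^2X_n^2\|Q_n\|$. So $Q_n$ is bounded, and $\|A_n-J_n\|=O(X_n)$. Strong convexity gives
\[
\lambda\|e_n\|\leq\|J_n^Tr_n\|\leq X_n+DX_n(1+\|e_n\|).
\]
Hence $\|e_n\|=O(X_n)$, and then $\|Q_n-B_*\|=O(X_n)$. Thus if one of $x_n$ and $X_n$ is small, so is the other, and both bounds hold.
\end{proof}

We next use the dampings cyclically, as in Richardson's iteration for linear systems \cite{Young53}. For a \emph{pattern} $\theta=(\theta_1,\dots,\theta_k)$, define
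\[
\pi_\theta(x)=\prod_{j=1}^k(1-\theta_jx),\qquad \rho(\theta)=\max\big\{\pi_\theta(1)^{1/2},|\pi_\theta(\mu_1)|,\dots,|\pi_\theta(\mu_{d_u})|\big\}^{1/k}.
\]

\begin{lem}
\label{lem:cyclic}
Let $\theta\in(0,1)^k$ and $\rho(\theta)<\rho<1$. There are $\delta,D>0$ with the following property. If $X_n\leq\delta$ and the dampings from step $n$ on repeat $\theta$ cyclically, then $X_{n+i}\leq D\rho^iX_n$ for all $i\geq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:proxy}, it is enough to prove this for $x_n$. Below, the constants depend on $\theta$, and $o(\cdot)$ refers to the limit $x_n\to0$. Proposition \ref{prop:GN} gives $c_{n+1}=(1-\tau_n)c_n$ and
\begin{align*}
e_{n+1}&=(\bfI-\tau_nB_*^{-1}H_*)e_n+o(\|e_n\|)+O(\sqrt{c_n}),\\
Q_{n+1}-B_*&=(1-\tau_n)(Q_n-B_*)+O(\sqrt{c_n}+\|e_n\|).
\end{align*}
In particular $x_{n+1}=O(x_n)$. The matrix $B_*^{-1}H_*$ is self-adjoint for the norm $|e|=(e^TB_*e)^{1/2}$. Write $\bar\pi=\rho(\theta)^k$. Composing $k$ steps, we obtain
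\begin{gather*}
\sqrt{c_{n+k}}\leq\bar\pi\sqrt{c_n},\qquad |e_{n+k}|\leq(\bar\pi+o(1))|e_n|+D\sqrt{c_n},\\
\|Q_{n+k}-B_*\|\leq\bar\pi\|Q_n-B_*\|+D(\sqrt{c_n}+|e_n|).
\end{gather*}
For $\eta\in(0,1)$, let $\mathcal V_n=\sqrt{c_n}+\eta|e_n|+\eta^2\|Q_n-B_*\|$. Then $\mathcal V_{n+k}\leq(\bar\pi+2D\eta+o(1))\mathcal V_n$. Fix $\eta$ so small that $\bar\pi+2D\eta<\rho^k$. Then $\mathcal V_{n+k}\leq\rho^k\mathcal V_n$ whenever $\mathcal V_n$ is small enough, and this can be iterated. The intermediate steps are covered by $x_{n+1}=O(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Part 2) is contained in Proposition \ref{prop:lower}. For part 1), write $\rho_*=\max\{1-\mu_1,0\}$.

\emph{Good patterns exist.} Consider the pattern made of $j\geq1$ entries equal to $1$, together with the entries $1/\mu_i$ for all $\mu_i>1$. Its polynomial vanishes at $1$ and at every $\mu_i\geq1$. At each $\mu_i<1$ its value lies in $[0,\rho_*^j]$. So $\rho(\theta)\leq\rho_*^{j/(j+d_u)}$, which tends to $\rho_*$ as $j\to\infty$. The function $\rho(\theta)$ is continuous on $[0,1]^k$. Hence for every $\rho>\rho_*$ there is a pattern with rational entries in $(0,1)$ and $\rho(\theta)<\rho$.

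\emph{The rule.} We find such patterns by enumeration, in the spirit of universal search \cite{Levin73}. Fix a list of all pairs $(\theta,\rho)$ with $\theta\in(0,1)^k$ and $\rho\in(0,1)$ rational, $k\geq1$ and $\rho^k\leq\frac12$. The rule proceeds in rounds. Suppose that a round starts at step $n$, and let $j=\lfloor\log_2n\rfloor$. A pair is \emph{eligible} if it is among the first $j$ in the list, has $k\leq j$, and has not yet been rejected at this value of $j$.
\begin{enumerate}[(a)]
\item Take an eligible pair with the smallest $\rho$, and make $k$ trial steps with the dampings $\theta_1,\dots,\theta_k$. If
\[
X_{n+k}\leq\rho^kX_n\qquad\text{and}\qquad\max_{i\leq k}X_{n+i}\leq kX_n,
\]
accept these steps and end the round. Otherwise reject the pair, return to the ensemble of step $n$, and repeat.
\item If no pair is eligible, run EKI with step-size $1$ until $X$ has fallen to at most $X_n/2$, and end the round.
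\end{enumerate}
At most $j^2$ steps are discarded for each $j$, and so $O(\log^3N)$ are discarded before step $N$.

\emph{Every round ends.} If (b) ran forever, we would have $c_n\to0$ and $\tau_n\to0$. Then $e_n\to0$ by Theorem \ref{thm:general}, and $B_n\to B_*$ by Theorem \ref{thm:collapse} and \eqref{eq:errors}. Since $Q_{n+1}=(1-\tau_n)Q_n+\tau_nB_n$, Lemma \ref{lem:rec} would give $Q_n\to B_*$. So $x_n\to0$ and $X_n\to0$, a contradiction. Each round at least halves $X$. Therefore $X_n\to0$ along the starting steps of the rounds.

\emph{The rate.} Fix a rational $\rho\in(\rho_*,1)$. Choose a rational pattern $\theta$ and a number $\rho'$ with $\rho(\theta)<\rho'<\rho$. Let $\delta$ and $D$ be given by Lemma \ref{lem:cyclic} for $\rho'$. Concatenate copies of $\theta$ into a pattern $\theta'$ whose length $k$ satisfies $D(\rho')^k\leq\rho^k\leq\frac12$ and $D\leq k$. The pair $(\theta',\rho)$ is in the list, and it passes the test in (a) whenever $X_n\leq\delta$.

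For all large $j$ this pair is thus eligible and never rejected. From then on, every round ends by accepting a pair whose rate is at most $\rho$. So $X_n=O(\rho^n)$ along the starting steps. Such a round has at most $\log_2n$ steps, during which $X$ stays below $X_n\log_2n$. It follows that $\limsup X_N^{1/N}\leq\rho$. Let $\rho\downarrow\rho_*$ and apply Lemma \ref{lem:proxy}.
\end{proof}

\section{Lower bounds for the test model}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
For $K=2$ the particles are $m_n\pm\sqrt{C_n}$. A line fits two points exactly, so $W_n=\bfI$ and $A_n=(-bv_n,1)^T$, where
\[
v_n=\bar\psi(m_n,\sqrt{C_n}),\qquad \bar\psi(m,t)=\frac1{2t}\int_{m-t}^{m+t}\psi(x)\,dx.
\]
Since $\phi$ is odd, $\bar\psi(1,t)=1$. Also $0\leq\partial_m\bar\psi\leq1$. So if $0<m_n\leq1$, then
\begin{equation}
\label{eq:test}
m_n\leq v_n\leq1,\qquad B_n=1+b^2v_n^2,\qquad g_n=m_n-b^2v_n(1-m_n^2/2).
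\end{equation}

1) Suppose that $0<m_n\leq1$. Since $0<\tau_n/\Qh_n<1/B_n$, the point $m_{n+1}$ lies between $m_n$ and
\[
\tilde m=m_n-\frac{g_n}{B_n}=\frac{b^2v_n(1-m_n^2/2)+b^2v_n^2m_n}{1+b^2v_n^2}.
\]
The two terms of the numerator are at most $1$ and $b^2v_n^2$, so $\tilde m\leq1$. Since $v_n\geq m_n$ and $v/(1+b^2v^2)$ increases on $[0,1]$,
\[
\tilde m\geq\frac{b^2v_n}{1+b^2v_n^2}\geq\frac{b^2m_n}{1+b^2m_n^2}.
\]
The last expression is also less than $m_n$. Hence $0<m_{n+1}\leq1$ and $m_{n+1}^{-1}\leq b^{-2}m_n^{-1}+1$. By induction, \eqref{eq:test} holds for all $n$, and
\[
b^{2(N-1)}m_N^{-1}\leq\sum_{k\geq0}b^{2k}=\frac1\mu.
\]

2) We have $Q_1=1$ and $B_n\leq2$, so $Q_n$ and $\Qh_n$ lie in $[1,2]$. Suppose that $m_n\to0$. Since $g_n\leq m_n$, we have $m_{n+1}\geq(1-\tau_n)m_n$, and therefore $\sum\tau_n=\infty$.

The function $\psi(x)+\psi(-x)=2-\phi(x+1)+\phi(x-1)$ is positive for $x>0$ and equals $2$ for $x\geq3$. Consequently $\bar\psi(0,t)$ is bounded away from zero when $t$ is.

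Assume that $c_n\geq\epsilon>0$ for infinitely many $n$. For such an $n$, let $n'$ be the first index with $\sum_{k=n}^{n'-1}\tau_k\geq\frac12$. For $n\leq k<n'$ we have $c_k\geq\epsilon/2$, and so $C_k\geq\epsilon/4$. Hence $v_k\geq\bar\psi(0,\sqrt{C_k})\geq v$, for some $v>0$ that depends only on $\epsilon$. If $n$ is large, \eqref{eq:test} gives $g_k\leq-b^2v/2$ for these $k$. Then $m_{n'}\geq m_n+b^2v/8$, which contradicts $m_n\to0$. Thus $c_n\to0$. The statement about \eqref{eq:poly} follows from Lemma \ref{lem:poly}.

3) By \eqref{eq:test}, $g_n\leq(\mu+m_n^2)m_n$. So $m_{n+1}\geq(1-(\mu+m_n^2)\tau_n)m_n$. We know that $m_n\to0$ and $\tau_n\sim p/n$, with $p$ as in Lemma \ref{lem:poly}. Therefore $m_N\geq N^{-p\mu-o(1)}$. Since $B_*=1$, we have $P=p$ and $\nu=2p\mu$. The bound now follows from $\ell(m_N)-\ell^*\geq\mu m_N^2$. Because $p\geq\sigma$ and $p$ does not depend on $\mu$, every $\nu\in(0,\sigma]$ is obtained with some $\mu\leq\frac12$.

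4) Again $\nu=2p\mu$, and this exceeds $\sigma_0$ because $p\geq\sigma_0$ and $\mu>\frac12$. So part 3) of Theorem \ref{thm:poly} applies. Here $w=\frac13(\mu-1)\sum_i\xi_i^3$. This is nonzero, since $(\xi_1,\xi_2,\xi_3)$ is a nonzero multiple of $(2,-1,-1)$. Hence $N^{\sigma/2}m_N$ has a nonzero limit, and $\ell(m_N)-\ell^*\sim\mu m_N^2$ gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS21} N. K. Chada, Y. Chen and D. Sanz-Alonso, \emph{Iterative ensemble Kalman methods: a unified perspective with some new variants}, arXiv:2010.13299.

\bibitem{CST20} N. K. Chada, A. M. Stuart and X. T. Tong, \emph{Tikhonov regularization within ensemble Kalman inversion}, SIAM J. Numer. Anal. 58 (2020), 1263--1294.

\bibitem{CT22} N. K. Chada and X. T. Tong, \emph{Convergence acceleration of ensemble Kalman inversion in nonlinear settings}, Math. Comp. 91 (2022), 1247--1280; arXiv:1911.02424.

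\bibitem{CHMW26} B. Che, D. Z. Huang, X. Mao and W. Wang, \emph{Enhancing exploration in ensemble Kalman inversion via covariance inflation and projected dropout}, arXiv:2611.19845.

\bibitem{Chung54} K. L. Chung, \emph{On a stochastic approximation method}, Ann. Math. Statist. 25 (1954), 463--483.

\bibitem{DD19} D. Davis and D. Drusvyatskiy, \emph{Stochastic model-based minimization of weakly convex functions}, SIAM J. Optim. 29 (2019), 207--239.

\bibitem{ILS13} M. A. Iglesias, K. J. H. Law and A. M. Stuart, \emph{Ensemble Kalman methods for inverse problems}, Inverse Problems 29 (2013), 045001.

\bibitem{LLSW26} J. Latz, A. Leroy, C. Schillings and S. Weissmann, \emph{Ensemble Kalman optimisation: breaking the subspace property by randomisation}, arXiv:2612.13136.

\bibitem{Levin73} L. A. Levin, \emph{Universal sequential search problems}, Problems Inform. Transmission 9 (1973), 265--266.

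\bibitem{LRT25} S. Liu, S. Reich and X. T. Tong, \emph{Dropout ensemble Kalman inversion for high dimensional inverse problems}, arXiv:2308.16784.

\bibitem{SS17} C. Schillings and A. M. Stuart, \emph{Analysis of the ensemble Kalman filter for inverse problems}, SIAM J. Numer. Anal. 55 (2017), 1264--1290.

\bibitem{TM23} X. T. Tong and M. Morzfeld, \emph{Localized ensemble Kalman inversion}, Inverse Problems 39 (2023), 064002.

\bibitem{W22} S. Weissmann, \emph{Gradient flow structure and convergence analysis of the ensemble Kalman inversion for nonlinear forward models}, Inverse Problems 38 (2022), 105011.

\bibitem{Young53} D. Young, \emph{On Richardson's method for solving linear systems with positive definite matrices}, J. Math. and Phys. 32 (1953), 243--255.

\end{thebibliography}

\end{document}
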